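# Flat-Histogram Sampling of the XY Density of States in Polynomial Time over the Entire Energy Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of a continuous spin model vanishes as a high power of the energy at the ground state. Adaptive variants of Wang-Landau sampling cope with this in simulations, but no bound on their cost in terms of the system size is known. For the ferromagnetic XY model we give a flat-histogram algorithm with such a bound. On any connected bipartite graph of bounded degree with $N$ spins, including the square lattice, it returns the density of states to relative error $\eta$ at all energies simultaneously, in time polynomial in $N$ and $1/\eta$. The cost does not depend on the distance to the ground state. The guarantee rests on a property of the model that we prove here: its microcanonical entropy lies within $O(\ln N)$ of a concave function, uniformly in the energy.

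## I. Introduction

Wang-Landau sampling (WLS) [1] estimates the density of states (DOS) by forcing a random walker to visit all energies. This is hard in continuous systems, where the entropy has infinite slope at the ground state. A trial move suited to the disordered states is far too large for the ordered ones.

Several remedies have been studied. Xu and Ma [2] started WLS for the XY model from a low-temperature approximation of the DOS. Bornn et al. [3] adapted the bins and the proposals during the run. Koh, Lee and Okabe [4] introduced AdaWL, in which both the step size and the modification factor depend on the energy. They showed numerically that it outperforms WLS on XY lattices of up to $32\times32$ spins, with a lowest bin of fixed width. Other advances include the $1/t$ schedule [5] and nonreversible tempering [6]. Fort et al. [7] proved convergence of WLS with decreasing modification factors, for a fixed system in the long-time limit. None of these works bounds the cost of obtaining the XY DOS to a given accuracy as the system grows.

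More is known in the canonical ensemble. Miao [8] recently showed that the ferromagnetic XY model can be sampled, and its partition function approximated, in polynomial time at every fixed temperature. That cost diverges as the temperature goes to zero. Moreover, canonical sampling does not by itself give the DOS. As the bounds of Harris and Kolmogorov [9] make explicit, it resolves only those energies that have appreciable probability at some temperature. A convex dip in the entropy hides a whole interval of energies.

In this paper we prove that the XY model hides no energy, and deduce a polynomial-time algorithm for its entire DOS. To our knowledge this is the first such guarantee for the model by any method. The proof uses two ideas.

The first is to interpolate between two independent current configurations, one link at a time. This shows that a certain energy estimator, defined on currents, has no deep gap in its distribution. The encoding is of the type introduced by Jerrum and Sinclair [10] and used for the Ising worm process in [11]. Related arguments for Eulerian orientations and for pairings of edge ends appear in [12, 13], and XY loop representations are developed in [14].

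The second idea carries this information back to the spins. We show that the weight of the Gaussian ensemble [15] has positive Fourier coefficients on all typical currents, with bounds that are uniform at low temperature. This uniformity keeps the degree of the polynomial fixed as the ground state is approached.

Section II describes the algorithm. Section III defines the model and states the results, which are proved in Section IV. Section V discusses their scope.

## II. Sampling with Energy-Dependent Trial Temperatures

Let $U(\theta)\ge0$ be the energy of a configuration $\theta$ above the ground state. Let $d\theta$ be the uniform probability measure on configurations. The DOS $g(u)$ is the density of $U$ under $d\theta$. At inverse temperature $\beta\geq0$ we write $\mu_\beta$ for the Gibbs measure, $\langle\cdot\rangle_\beta$ for its averages, and

$$Z(\beta)=\int e^{-\beta U}d\theta,\qquad p_\beta(u)=\frac{g(u)e^{-\beta u}}{Z(\beta)}. \tag{1}$$

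Thus $p_\beta$ is the density of $U$ under $\mu_\beta$.

As in AdaWL, the trial move and the update of the DOS both depend on the energy. Here they are computed in advance. We first obtain estimates $\hat Z(\beta)$ on a grid of inverse temperatures. We then divide the energies above a small threshold $u_0$ into bins $[u_i,u_{i+1}]$ of width $\ell$. Bin $i$ is assigned the grid point

$$\beta_i=\operatorname*{arg\,min}_{\beta}\,[\,\beta u_i+\ln\hat Z(\beta)\,]. \tag{2}$$

By Eq. (1), this choice nearly maximizes $p_\beta(u_i)$, although $g(u_i)$ is unknown.

A trial move for bin $i$ is a fresh draw from $\mu_{\beta_i}$. It is accepted if it lands in the bin. If $H_i$ out of $n_s$ trials are accepted, we set

$$\hat g(u)=H_i\,\frac{\hat Z(\beta_i)\,e^{\beta_iu}}{n_s\,\ell},\qquad u_i\le u\le u_{i+1}. \tag{3}$$

The fraction is the amount added per visit, and it takes the place of the modification factor. Equation (3) is a form of histogram reweighting [16]. Below $u_0$ we use the spin-wave DOS, for which we prove an error bound.

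The difficulty is to show that the acceptance rate is never too small. Appendix A summarizes the algorithm.

## III. The XY Model

Let $G$ be a connected simple graph with $N$ vertices, $m$ edges and maximum degree at most $\Delta$. With $\mathcal H=-\sum_{\langle x,y\rangle}\cos(\theta_x-\theta_y)$, the energy above the ground state is

$$U=\mathcal H+m=\sum_{\langle x,y\rangle}[1-\cos(\theta_x-\theta_y)]\in[0,2m]. \tag{4}$$

Its mean at $\beta=0$ is $m$. If $G$ is bipartite, rotating one sublattice by $\pi$ gives $g(2m-u)=g(u)$. This covers the even periodic square lattices of [4].

Throughout, $c$ and $C$ are positive constants that depend only on $\Delta$ and may change from line to line. Numbered constants stay fixed. We assume that $N$ exceeds a threshold depending only on $\Delta$, and we write

$$\lambda=\max(1,\beta).$$

Running times count arithmetic operations, elementary functions and draws of uniform or beta random variables as single steps.

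The trial move is supplied by the following result of Miao [8, Appendix A]. We include a derivation in Appendix B.

**Lemma 1.** For rational $\beta\geq0$, one can sample $\mu_\beta$ to total variation error $\varepsilon$ in time polynomial in $N$, $\lambda$ and $1/\varepsilon$. With an extra factor $\ln(1/\delta)$, one can estimate $Z(\beta)$ to relative error $\varepsilon$ with failure probability at most $\delta$.

Our results are as follows.

**Theorem 1.** The DOS is continuously differentiable, and there is a constant $K=K(\Delta)$ with the following properties.

(a) For every $u\in(0,m]$ there is a $\beta\in[0,KN/u]$ with $p_\beta(u)\ge\lambda N^{-K}$.

(b) For all $\beta\ge0$ and all $u$, $p_\beta(u)\le\lambda N^{K}$.

(c) There is a concave function $S^*$ such that, for all $u\in(0,m]$,

$$S^*(u)-2K\ln N\le\ln g(u)\le S^*(u).$$

**Theorem 2.** Let $0<\eta,\delta<1/2$. The algorithm of Section II runs in time $(N/\eta)^{C}\ln(1/\delta)$. With probability at least $1-\delta$, its output satisfies

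$$(1-\eta)\,g(u)\le\hat g(u)\le(1+\eta)\,g(u)\qquad\text{for all }u\in(0,m].$$

If $G$ is bipartite, Theorems 1(c) and 2 extend by reflection to the entire range $0<u<2m$.

## IV. Analytical Calculations

Subsections A and B treat the lowest energies and prove Theorem 1(b). Subsections C to F show that a narrow window around any remaining energy is visited at some temperature. Subsection G passes from the window to its center, and Subsection H proves Theorem 2.

We use the functions

$$w_k(\zeta)=e^{-\zeta}I_k(\zeta)=\int_{-\pi}^{\pi}e^{-\zeta(1-\cos\varphi)}e^{-ik\varphi}\frac{d\varphi}{2\pi},\qquad k\in\mathbb Z,$$

and the following standard facts about them [17].

- For real $\beta>0$ we have $w_k(\beta)>0$, $\sum_kw_k(\beta)=1$ and $\sum_kk^2w_k(\beta)=\beta$.
- No $w_k$ has a zero with $\operatorname{Re}\zeta>0$.
- On the real axis $w_0$ is decreasing, and $|w_k(\zeta)|\le w_0(\operatorname{Re}\zeta)$.

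The large-argument asymptotics of $I_0$ also give

$$|w_0(\zeta)|\le C|\zeta|^{-1/2}\quad(\operatorname{Re}\zeta\ge-\Delta),\qquad w_0(\gamma)\ge c(1+|\gamma|)^{-1/2}\quad(\gamma\in\mathbb R). \tag{5}$$

Dropping the edges outside a spanning tree shows that $Z(\beta)\le w_0(\beta)^{N-1}$. If all spins lie within $\lambda^{-1/2}$ of $\theta_1$, then $\beta U\le2m$, which gives a lower bound. Hence, for all $\beta\ge0$,

$$(c\lambda^{-1/2})^{N-1}\le Z(\beta)\le(C\lambda^{-1/2})^{N-1},\qquad \langle e^{\beta U/2}\rangle_\beta=\frac{Z(\beta/2)}{Z(\beta)}\le e^{CN}. \tag{6}$$

### A. The DOS near the ground state

Let $\mathcal T$ be the number of spanning trees of $G$, which is the determinant of the reduced graph Laplacian. The spin-wave DOS is

$$g_{\rm sw}(u)=\frac{u^{(N-3)/2}}{(2\pi)^{(N-1)/2}\,\Gamma(\frac{N-1}2)\sqrt{\mathcal T}}. \tag{7}$$

**Lemma 2.** For $0<u\le1/N$ we have $g_{\rm sw}(u)\le g(u)\le e^{Nu}g_{\rm sw}(u)$.

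*Proof.* Fix $\theta_1=0$ and put $Q(\theta)=\frac12\sum_{\langle x,y\rangle}(\theta_x-\theta_y)^2$ on $\mathbb R^{N-1}$. Then $g_{\rm sw}$ is the density of $Q$ under the measure $\prod_{x\ne1}d\theta_x/2\pi$. On the ellipsoid $Q\le\pi^2/(4N)$, Cauchy-Schwarz along a path gives $|\theta_x|\le\pi/\sqrt2$. So this ellipsoid embeds in the torus.

Suppose $U\le u$, and let $a_e\in[-\pi,\pi]$ be the angle differences on the edges. Since $1-\cos a\ge2a^2/\pi^2$, we have $\frac12\sum a_e^2\le\pi^2u/4$. Their signed sum around a simple cycle is a multiple of $2\pi$ of size at most $\pi/\sqrt2$, so it vanishes. The configuration therefore lies in the ellipsoid, with $Q\le\pi^2u/4$.

Write $\theta=r\omega$ with $Q(\omega)=1$. Every squared edge difference is at most $2r^2$, so Taylor's theorem gives

$$U=r^2(1-\varepsilon_1),\qquad\partial_rU=2r(1-\varepsilon_2),\qquad0\le\varepsilon_1\le r^2/6,\quad0\le\varepsilon_2\le r^2/3 .$$

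Each ray meets the level $U=u$ exactly once in the ellipsoid, at a point with $r^2\le5u/2$. Differentiating the enclosed volume shows that $g(u)/g_{\rm sw}(u)$ is an average over $\omega$ of

$$(1-\varepsilon_1)^{-(N-3)/2}(1-\varepsilon_2)^{-1}.$$

This factor lies between $1$ and $e^{(N+1)r^2/6}\le e^{Nu}$. ∎

Now let $\beta\ge N^3/3$. The normalized form of $g_{\rm sw}(u)e^{-\beta u}$ is the gamma density of shape $(N-1)/2$ and rate $\beta$. By Markov's inequality it gives at least half its mass to $u\le1/N$. By Eq. (6), so does $p_\beta$. Lemma 2 then shows that the two densities agree within a constant factor on $(0,1/N]$.

The gamma density has its maximum, of order $\beta/\sqrt N$, at $u=(N-3)/(2\beta)$. For $u\le N^{-2}$, the choice $\beta=(N-3)/(2u)$ therefore proves Theorem 1(a). We also obtain

$$p_\beta(u)\le C\beta\qquad(\beta\ge N^3/3,\ u\le1/N). \tag{8}$$

### B. Smoothness of the DOS

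Let $\mathcal I$ be a maximal set of vertices at mutual distance at least 3. Then $|\mathcal I|\ge N/(1+\Delta^2)$, and the neighborhoods of its vertices are disjoint. For $x\in\mathcal I$ define the local field $h_xe^{i\alpha_x}=\sum_{y\sim x}e^{i\theta_y}$, with $h_x\geq0$. Then

$$U=U_0+\sum_{x\in\mathcal I}h_x[1-\cos(\theta_x-\alpha_x)], \tag{9}$$

where $U_0\ge0$ depends only on the spins outside $\mathcal I$.

**Lemma 3.** For every $\beta\ge0$, $p_\beta$ is continuously differentiable and $|p_\beta|+|p_\beta'|\le C\lambda^C$.

*Proof.* Integrating out the spins in $\mathcal I$ and using Eq. (5) gives

$$|Z(\beta+it)|\le(C|t|^{-1/2})^{|\mathcal I|}\int\prod_{x\in\mathcal I}h_x^{-1/2}\,d\theta .$$

The $h_x$ are independent under $d\theta$. If $y$ is a neighbor of $x$, then $h_x\ge|\sin(\theta_y-\alpha)|$ for an angle $\alpha$ determined by the other neighbors. So each $h_x^{-1/2}$ has bounded mean.

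By Eq. (6), the characteristic function of $p_\beta$ has modulus at most $\min\{1,(T_0/|t|)^{|\mathcal I|/2}\}$, where $T_0=C\lambda^{1+\Delta^2}$. Its integral against $1+|t|$ is at most $CT_0^2$. Fourier inversion completes the proof. ∎

Lemma 3 gives Theorem 1(b) for $\beta\le N^3/3$. For larger $\beta$, Eq. (8) covers $u\le1/N$. In the remaining case $u>1/N$,

$$p_\beta(u)=p_{\beta/2}(u)\,e^{-\beta u/2}\,\frac{Z(\beta/2)}{Z(\beta)}\le C\beta^Ce^{CN-\beta/(2N)}\le1 .$$

This proves Theorem 1(b).

### C. An energy estimator on currents

In Subsections C to E we fix $\beta\ge\beta_0:=1/(8\Delta)$. Orient the edges arbitrarily. A *current* is a vector $n\in\mathbb Z^m$, with weight $W_\zeta(n)=\prod_ew_{n_e}(\zeta)$.

Let $\Omega_{xy}$ be the set of currents with a unit source at $x$ and a unit sink at $y$. When $x=y$ this is the set $\Omega_0$ of sourceless currents. Fourier expansion on each edge gives

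$$\int\cos(\theta_x-\theta_y)\,e^{-\zeta U}d\theta=\sum_{n\in\Omega_{xy}}W_\zeta(n). \tag{10}$$

The series converges absolutely and locally uniformly for $\zeta\in\mathbb C$. Thus $P(n)=W_\beta(n)/Z(\beta)$ is a probability on $\Omega_0$, and it has mass at most 1 on each $\Omega_{xy}$. Define

$$R_n(z)=\frac{W_{\beta(1+z)}(n)}{W_\beta(n)},\qquad Y(n)=-R_n'(0),\qquad B(n)=\ln\frac{w_0(\beta/2)^m}{W_\beta(n)}\ge0 .$$

The quantity $Y$ is our estimator for $\beta U$.

The function $R_n$ is entire, and $|R_n(z)|\le e^{B(n)}$ whenever $\operatorname{Re}z\ge-1/2$. It has no zeros in $|z|<1$, so $\psi_n=\ln R_n$ is analytic there, with $\psi_n(0)=0$. The Borel-Carathéodory inequality on $|z|\le1/2$ bounds the $j$th Taylor coefficient of $\psi_n$ by $2^{j+1}B(n)$. Therefore

$$|Y(n)|\le4B(n),\qquad|\psi_n^{(j)}(z)|\le CB(n)\quad(0\le j\le3,\ |z|\le1/4). \tag{11}$$

**Lemma 4.** (i) For all $x,y$, $\ \sum_{n\in\Omega_{xy}}P(n)e^{B(n)/2}\le e^{C_1N}$.

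(ii) Changing $n$ by one unit on one edge changes $Y(n)$ by at most 1.

*Proof.* (i) The summand is $Z(\beta)^{-1}\prod_e[w_{n_e}(\beta)w_0(\beta/2)]^{1/2}$. A current with given sources is determined by its values outside a spanning tree. Each tree edge contributes at most $w_0(\beta/2)\le C\lambda^{-1/2}$. By Cauchy-Schwarz, the sum over the value on any other edge is at most

$$\Big[w_0(\beta/2)\,\sum_kw_k(\beta)\Big(1+\frac{k^2}\lambda\Big)\,\sum_k\Big(1+\frac{k^2}\lambda\Big)^{-1}\Big]^{1/2}\le C.$$

The powers of $\lambda$ cancel against the lower bound on $Z$ in Eq. (6).

(ii) We have $Y=\sum_e(\beta-\nu_{|n_e|})$, where $\nu_k=\beta I_k'(\beta)/I_k(\beta)$. Give $j\ge0$ a probability proportional to $(\beta/2)^{2j}/[j!(j+k)!]$, and put $j'=j+k$. The power series of $I_k$ shows that

$$\nu_k=k+2\,\mathbb Ej=2\,\mathbb Ej'-k.$$

Raising $k$ by one reweights $j$ by the decreasing function $1/(j+k+1)$, so $\mathbb Ej$ decreases. It reweights $j'$ by the increasing function $j'-k$, so $\mathbb Ej'$ increases. Hence $|\nu_{k+1}-\nu_k|\le1$. ∎

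Call $n$ *typical* if $B(n)\le4(C_1+1)N$. Part (i), with Jensen's inequality for the first bound, gives

$$\sum_{n\in\Omega_0}P(n)B(n)\le2C_1N,\qquad\sum_{n\in\Omega_{xy}\text{ not typical}}P(n)e^{B(n)/4}\le e^{-N}. \tag{12}$$

### D. Absence of gaps: switching of currents

**Lemma 5.** Suppose that $P(Y<a+1)\ge\frac12$ and $P(Y>a-1)\ge\frac12$ on $\Omega_0$. Then

$$\sum_{x,y}\ \sum_{n\in\Omega_{xy},\ |Y(n)-a|\le1}P(n)\ \ge\ \frac1{8(1+16\beta m)^3}. \tag{13}$$

*Proof.* Expand the Bessel functions in $W_\beta(n)W_\beta(n')$ in power series. A term of the expansion is a multigraph $M$ with $M_e$ labeled copies of each edge $e$, which we call *links*. Each link has a direction and a color, red or blue. The net red flow is $n$ and the net blue flow is $n'$. The weight of the term is

$$e^{-2\beta m}\prod_e\frac{(\beta/2)^{M_e}}{M_e!},$$

which does not depend on the directions or the colors.

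For two independent sourceless currents, the mean number of links is $2\beta(m-\langle U\rangle_\beta)\le2\beta m$. Put $M_0=16\beta m$. Let $\mathcal A$ be the set of terms with at most $M_0$ links and

$$n,n'\in\Omega_0,\qquad Y(n)<a+1,\qquad Y(n')>a-1 .$$

By Markov's inequality, $\mathcal A$ has weight at least $(\frac14-\frac18)Z^2$.

Let $\mathcal B$ be the set of terms with $|Y(n)-a|\le1$ and $(n,n')\in\Omega_{xy}\times\Omega_{yx}$ for some $x,y$. Its weight is at most $Z^2$ times the left side of Eq. (13). It is therefore enough to show that, for fixed $M$ and fixed directions,

$$\#\mathcal A\le(1+M_0)^3\,\#\mathcal B. \tag{14}$$

*Encoding.* Describe a coloring by the orientation $o$ of $M$ that follows the direction of each red link and opposes that of each blue link. Its flow is $n-n'$. For a term in $\mathcal A$ it is Eulerian, so each vertex $x$ has even degree $2k_x$ in $M$. Put $\Pi=\prod_xk_x!$.

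A *pairing* $\tau$ matches the link ends at each vertex, and so splits $M$ into closed trails. For each $\tau$ fix a list of the links that runs along these trails one after another. The list does not depend on $o$. Call a pair *defective* if both its ends are incoming or both are outgoing. An Eulerian orientation has exactly $\Pi$ pairings without a defective pair.

*Interpolation.* Take a term of $\mathcal A$ and one of these $\Pi$ pairings. Change the colors of the links in the listed order. After $j$ changes, the orientation $o_j$ has been reversed on some closed trails and on at most one open segment. It has either no defective pair or exactly two, at the ends of that segment. The red and blue flows lie in $\Omega_{xy}$ and $\Omega_{yx}$ for some $x,y$.

The red flow moves from $n$ to $n'$ in unit steps. Stop at the first $j$ for which its value of $Y$ exceeds $a-1$. By Lemma 4(ii), the term reached belongs to $\mathcal B$.

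*Counting.* The triple $(o_j,\tau,j)$ determines $(o,\tau)$, and $j$ has at most $1+M_0$ values. Given $o_j$, we count the pairings with at most two defective pairs.

- If $o_j$ is unbalanced at two vertices $x$ and $y$, there are $\Pi\,(k_x+1)(k_y+1)/4$.
- If $o_j$ is Eulerian, there are $\Pi\,[1+\sum_xk_x(k_x-1)/4]$.

Since $\sum_xk_x\le M_0$, both numbers are at most $(1+M_0)^2\Pi$. Thus $\Pi\,\#\mathcal A\le(1+M_0)^3\,\Pi\,\#\mathcal B$, which is Eq. (14). ∎

### E. From currents back to spins

Lemma 5 concerns $Y$, whereas we need a statement about $U$. The next lemma connects the two through a Gaussian window.

**Lemma 6.** Let $0\le a\le C_2N$. There is a constant $A$, depending only on $\Delta$ and $C_2$, such that the following holds. With $\sigma^2=AN$ and $f(X)=e^{-(X-a)^2/2\sigma^2}$, for all $x,y$,

$$\langle f(\beta U)\rangle_\beta\ \ge\ \frac13\sum_{n\in\Omega_{xy},\ |Y(n)-a|\le1}P(n)\ -\ 4e^{-N}.$$

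*Proof.* In this proof $C$ does not depend on $A$. Since $f\geq0$, it suffices to bound $\langle\cos(\theta_x-\theta_y)f(\beta U)\rangle_\beta$ from below. We use the Fourier representation of $f$ and Eq. (10):

$$f(X)=\frac\sigma{\sqrt{2\pi}}\int e^{-\sigma^2t^2/2-it(X-a)}dt,\qquad\langle\cos(\theta_x-\theta_y)e^{-it\beta U}\rangle_\beta=\sum_{n\in\Omega_{xy}}P(n)R_n(it).$$

*Removing atypical currents.* By Eq. (11), there is a constant $t_0>0$ such that $|R_n(it)|\le e^{B(n)/4}$ for $|t|\le t_0$. We make three approximations in turn.

1. Restrict the integral to $|t|\le t_0$. The error is at most $e^{-\sigma^2t_0^2/2}$.
2. Discard the currents that are not typical. By Eq. (12), the error is at most $e^{-N}$.
3. Restore the full range of $t$ for the typical currents. Since $|R_n(it)|\le e^{B(n)}$, the error is at most $e^{CN-\sigma^2t_0^2/2}$.

For large $A$ this gives

$$\langle f(\beta U)\rangle_\beta\ge\sum_{n\in\Omega_{xy}\text{ typical}}P(n)F(n)-3e^{-N}, \tag{15}$$

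where

$$F(n)=\frac\sigma{\sqrt{2\pi}}\int e^{\sigma^2z^2/2+az}R_n(z)\Big|_{z=it}\,dt .$$

The number $F(n)$ is real. We show that it is positive for every typical $n$.

*The saddle point.* Put $\Phi(z)=\sigma^2z^2/2+az+\psi_n(z)$. For large $A$, Eq. (11) gives $\sigma^2/2\le\Phi''\le2\sigma^2$ on $[-\frac14,\frac14]$, and $|\Phi'(0)|=|a-Y(n)|\le\sigma^2/16$. Hence $\Phi'(s)=0$ at some real $s$ with $|s|\le1/8$, and

$$\Phi(s)\ge-(a-Y(n))^2/\sigma^2 .$$

Since $R_n$ is entire and bounded on $|\operatorname{Re}z|\le1/8$, we may move the contour to $z=s+it$. For $|t|\le1/8$,

$$\Phi(s+it)=\Phi(s)-\tfrac12\Phi''(s)t^2+\varepsilon(t),\qquad|\varepsilon(t)|\le CN|t|^3\le\sigma^2t^2/8 .$$

Using $|e^\varepsilon-1|\le|\varepsilon|e^{|\varepsilon|}$, the contribution of $\varepsilon$ to $e^{-\Phi(s)}F(n)$ is at most

$$C\sigma\int N|t|^3e^{-\sigma^2t^2/8}dt=O(N^{-1/2}).$$

For $|t|>1/8$, the integrand divided by $e^{\Phi(s)}$ has modulus at most

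$$e^{-\sigma^2t^2/2+B(n)-\psi_n(s)}\le e^{-\sigma^2t^2/2+CN}.$$

For large $A$ this part is exponentially small in $N$. Therefore

$$F(n)=e^{\Phi(s)}\left[\frac\sigma{\sqrt{\Phi''(s)}}+O(N^{-1/2})\right]\ge\frac12\,e^{-(a-Y(n))^2/\sigma^2}.$$

All terms of the sum in Eq. (15) are thus positive, and $F(n)\ge1/3$ when $|Y(n)-a|\le1$. Including the atypical currents in the final sum costs at most another $e^{-N}$. ∎

### F. Choice of the temperature

**Lemma 7.** For every $u\in[N^{-2},m]$ there is a $\beta\in[0,CN/u]$ such that

$$\mu_\beta\big(\lambda|U-u|\le C_3\sqrt{N\ln N}\big)\ge N^{-15}. \tag{16}$$

*Proof.* Let $\chi$ be a continuous nonincreasing function that equals 1 on $(-\infty,-1]$ and 0 on $[1,\infty)$. For $\beta\ge\beta_0$ put

$$q(\beta)=\sum_{n\in\Omega_0}P(n)\,\chi(Y(n)-\beta u),$$

where $P$ and $Y$ are taken at $\beta$. The series converges locally uniformly, so $q$ is continuous. Equations (11) and (12) and Markov's inequality give $q(C_2N/u)>1/2$ for a large enough constant $C_2$. There are two cases.

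*Case 1: $q(\beta)=1/2$ for some $\beta\in[\beta_0,C_2N/u]$.* Lemmas 5 and 6 both apply with $a=\beta u$. Sum the inequality of Lemma 6 over the $N^2$ pairs $(x,y)$. Since $\beta m\le CN^4$, we get

$$\langle f(\beta U)\rangle_\beta\ge cN^{-14}\ge2N^{-15}.$$

Now $f\le1$ everywhere, and $f(X)\le N^{-15}$ when $|X-a|>\sigma\sqrt{30\ln N}$. Together with $\lambda\le\beta/\beta_0$, this proves Eq. (16).

*Case 2: $q(\beta_0)>1/2$.* We use a high-temperature variance bound. Wu [18, Theorem 2.1] proved that if the Dobrushin matrix has row sums at most $r<1$, then

$$(1-r)\operatorname{Var}U\le\sum_x\langle\operatorname{Var}_xU\rangle .$$

Here $\operatorname{Var}_x$ is the variance given all spins except $\theta_x$. Changing one neighbor changes the conditional law of $\theta_x$ by at most $4\beta$ in total variation. So $r\le1/2$ for $\beta\le\beta_0$, and $\operatorname{Var}U\le2\Delta^2N$ in this range.

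At $\beta_0$, differentiate $\langle e^{-z\beta_0U}\rangle_{\beta_0}=\sum_{\Omega_0}P(n)e^{\psi_n(z)}$ twice at $z=0$. With Eqs. (11) and (12), this gives

$$\mathbb EY=\beta_0\langle U\rangle_{\beta_0},\qquad\operatorname{Var}Y=\beta_0^2\operatorname{Var}U-\mathbb E\,\psi_n''(0)\le CN .$$

Since $P(Y<\beta_0u+1)>1/2$, Chebyshev's inequality implies $u\ge\langle U\rangle_{\beta_0}-C\sqrt N$. Also $u\le m=\langle U\rangle_0$. By continuity, some $\beta\in[0,\beta_0]$ has $|\langle U\rangle_\beta-u|\le C\sqrt N$. A second use of Chebyshev's inequality gives Eq. (16). ∎

### G. From a window to a single energy

**Lemma 8.** If Eq. (16) holds for some $\beta\ge0$, then $p_\beta(u)\ge\lambda N^{-C}$.

*Proof.* We use the decomposition in Eq. (9). Let $D=\{x\in\mathcal I:h_x\ge1/2\}$. This set is determined by the spins outside $\mathcal I$.

*Step 1: $|D|\ge cN$ except with probability $e^{-cN}$.* The edges at a vertex $x\in\mathcal I\setminus D$ carry energy at least $\deg x-h_x\ge1/2$. Hence $|\mathcal I\setminus D|\le2U$. If $\beta$ exceeds a large constant $\beta_1$, Eq. (6) gives $\mu_\beta(U>|\mathcal I|/4)\le e^{-N}$, which proves the claim.

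Suppose instead that $\beta\le\beta_1$. Given all other spins, the neighbors of $x$ all lie in $[-\pi/3,\pi/3]$ with probability at least $3^{-\Delta}e^{-2\beta_1\Delta^2}$. In that event $x\in D$. The neighborhoods are disjoint, so $|D|$ dominates a binomial variable with mean at least $cN$. The claim follows.

*Step 2: a local limit bound.* Condition on the spins outside $\mathcal I$, and then on those in $\mathcal I\setminus D$. Call these spins the *environment*, and assume $|D|\ge cN$. Up to an additive constant, $\lambda U$ equals

$$\Xi=\sum_{x\in D}\xi_x,\qquad\xi_x=\lambda h_x[1-\cos(\theta_x-\alpha_x)],$$

and the $\xi_x$ are independent. Tilt their law by $e^{-s\Xi}$ with $|s|\le1/2$. Put $\kappa=\lambda h_x\ge1/2$ and $\rho=\beta/\lambda+s$. The tilted density of $\xi_x$ is

$$c_x\,e^{-\rho y}\Big(\frac1y+\frac1{2\kappa-y}\Big)^{1/2},\qquad0<y<2\kappa .$$

Either $\rho\in[\frac12,\frac32]$, or else $\kappa\le\Delta$ and $|\rho|\le\frac32$. In both cases $c\le c_x\le C$, the density is at least $c$ on $(0,1)$, and the third moment is at most $C$. In particular, the variance lies in $[c,C]$.

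The lower bound on $(0,1)$ shows that the characteristic function satisfies $|\phi_x(t)|\le1-c\min(t^2,1)$. We also have $\phi_x(t)=w_0(\kappa\rho-i\kappa t)/w_0(\kappa\rho)$, so Eq. (5) gives $|\phi_x(t)|\le C|t|^{-1/2}$. These two bounds combine to

$$|\phi_x(t)|\le(1+ct^2)^{-1/4}.$$

Now apply Fourier inversion to $\Xi$ at its tilted mean. For $|t|\le N^{-2/5}$, the centered characteristic function is $e^{-vt^2/2}[1+O(N^{-1/5})]$, with $cN\le v\le CN$. The remaining $t$ contribute $O(e^{-cN^{1/5}})$. So the tilted density at the tilted mean is at least $cN^{-1/2}$.

*Step 3: removing the tilt.* Let $\bar\Xi$ be the untilted conditional mean. Let $y_*$ be the value of $\Xi$ for which $U=u$. The function $\Lambda(s)=\ln\mathbb E\,e^{-s(\Xi-\bar\Xi)}$ is nonnegative, and $cN\le\Lambda''\le CN$ for $|s|\le1/2$.

By Chernoff's bound, $|\Xi-\bar\Xi|>C\sqrt{N\ln N}$ has conditional probability at most $N^{-16}$. Combining this with Eq. (16) and Step 1, the environments with

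$$|D|\ge cN\quad\text{and}\quad|y_*-\bar\Xi|\le C\sqrt{N\ln N}$$

have probability at least $N^{-15}-N^{-16}-e^{-cN}\ge N^{-16}$.

In each such environment, some tilt with $|s|\le C\sqrt{(\ln N)/N}$ moves the mean to $y_*$. By Step 2, the untilted density at $y_*$ is at least

$$cN^{-1/2}\,e^{\Lambda(s)+s(y_*-\bar\Xi)}\ge N^{-C}.$$

The conditional densities for $|D|\ge cN$ are continuous and uniformly bounded. Their average is therefore a pointwise lower bound for the density of $\lambda U$. Hence $p_\beta(u)\ge\lambda N^{-C}$. ∎

Lemmas 7 and 8 prove Theorem 1(a) for $u\ge N^{-2}$, and Subsection A covered smaller $u$. For Theorem 1(c), take

$$S^*(u)=K\ln N+\inf_{\beta\ge0}\,[\,\beta u+\ln Z(\beta)+\ln\lambda\,].$$

This is an infimum of nondecreasing affine functions of $u$, so it is concave and nondecreasing. Part (b) gives $\ln g\le S^*$, and part (a) gives $\ln g\ge S^*-2K\ln N$. Its restriction to $(0,m]$, reflected about $u=m$, is still concave. This completes the proof of Theorem 1.

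### H. Error of the DOS, first visit time and specific heat

We now prove Theorem 2. Set $u_0=\eta/(4N)$. For $u\le u_0$ we output $g_{\rm sw}$, which is accurate to a factor $e^{\eta/4}$ by Lemma 2.

For larger $u$, use the grid of spacing $1/(2m)$ on $[0,\beta_{\max}]$, where $\beta_{\max}=KN/u_0$. By Lemma 1, all the $\hat Z(\beta)$ can be computed to within a factor $e^{\pm\eta/8}$, with total failure probability $\delta/2$. Assume that this succeeds.

Since $0\le U\le2m$, rounding $\beta$ down to the grid lowers $p_\beta(u)$ by at most a factor $e$. Equation (2) loses at most a further factor $e^{\eta/4}$. Theorem 1(a) then gives

$$p_{\beta_i}(u_i)\ge p_0:=N^{-K}/8\qquad\text{for every bin }i. \tag{17}$$

By Lemma 3, $|p_{\beta_i}'|\le(N/\eta)^C$. We can therefore choose a bin width $\ell\ge(\eta/N)^C$ for which $p_{\beta_i}$ stays within a factor $1\pm\eta/16$ of $p_{\beta_i}(u_i)$ throughout bin $i$.

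Run the sampler with total variation error $\eta p_0\ell/32$. Each trial for bin $i$ is then accepted with a probability within a factor $1\pm3\eta/32$ of $\ell\,p_{\beta_i}(u_i)$. Take

$$n_s=\Big\lceil\frac{C}{\eta^2p_0\ell}\,\ln\frac m{\ell\delta}\Big\rceil .$$

By Chernoff's bound, all the counts $H_i$ are within a factor $1\pm\eta/16$ of their means, except with probability $\delta/2$. For $u$ in bin $i$, Eqs. (1) and (3) give

$$\frac{\hat g(u)}{g(u)}=\frac{H_i}{n_s\,\ell\,p_{\beta_i}(u)}\cdot\frac{\hat Z(\beta_i)}{Z(\beta_i)}\in[1-\eta,\,1+\eta].$$

The number of grid points, the number of bins, $\beta_{\max}$ and the cost of a trial are all at most $(N/\eta)^C$. This proves Theorem 2. ∎

The other two measures of performance used in [4] are controlled as well.

*First visit time.* By Eq. (17), each bin is reached after at most $C/(p_0\ell)$ trials on average. Choosing a bin uniformly and repeating its trial move until acceptance produces independent configurations with a flat histogram. The expected cost per configuration is polynomial.

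*Specific heat.* Let $G$ be bipartite. At every temperature, the canonical density built from $\hat g$ is within a factor $(1+\eta)/(1-\eta)$ of $p_\beta$ at all energies. The variance is $\min_b\int(u-b)^2p_\beta(u)\,du$, so it obeys the same bound. One run thus gives the specific heat to this relative accuracy at all temperatures $T>0$.

## V. Discussion and Conclusion

We have shown that the DOS of the ferromagnetic XY model can be computed to any relative accuracy in polynomial time. On bipartite lattices this holds over the entire energy range, with no lowest bin limiting the resolution. For the model on which AdaWL was tested, a proof now replaces numerical evidence. The result holds in every lattice dimension and needs no assumption about the critical region.

The scope of the result is limited in three ways. The degree of the polynomial is large, and we have not optimized it. We report no simulations and do not claim that the algorithm is faster than AdaWL at practical sizes. Finally, AdaWL can be run on any continuous model, whereas our proof uses the positive Bessel weights of the cosine ferromagnet.

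Some restriction on the interaction is to be expected. Sufficiently nonlinear ferromagnetic rotor models have first-order transitions [19], and canonical trial moves should then miss the coexistence region.

Two questions remain open here. One is whether the permanent-based trial move can be replaced by worm updates with a small polynomial cost. The other is whether the single-spin walk of AdaWL itself has a polynomial guarantee for this model.

## Appendix A: Summary of the Algorithm

1. Set $u_0=\eta/(4N)$. For $u\le u_0$, output $g_{\rm sw}(u)$ from Eq. (7).
2. Estimate $Z(\beta)$ on the grid of spacing $1/(2m)$ in $[0,KN/u_0]$.
3. Divide $[u_0,m]$ into bins of width $\ell$, and assign the $\beta_i$ by Eq. (2).
4. For each bin, make $n_s$ draws from $\mu_{\beta_i}$ and count the number $H_i$ that land in it.
5. Output Eq. (3). If $G$ is bipartite, set $\hat g(2m-u)=\hat g(u)$.

The values of $\ell$, $n_s$ and the sampling accuracy are given in Section IV H.

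## Appendix B: Detailed Presentation of the Trial Move

Lemma 1 and the reduction to a permanent are due to Miao [8]. We give a derivation so that the paper can be checked on its own. It uses two published results.

- The permanent of a nonnegative matrix has a fully polynomial randomized approximation scheme. The corresponding weighted permutations can be sampled to total variation error $\varepsilon$ in polynomial time [20].
- Take a sourceless Ising random current with couplings $J_e\geq0$. Add each edge to its support independently with probability $1-e^{-J_e}$. The result is the Fortuin-Kasteleyn configuration [21]. Independent fair signs on its clusters then give the Ising spins [22].

*Directed links.* Expanding the exponential gives

$$e^{\beta m}Z(\beta)=\sum_k\prod_{(x,y)}\frac{(\beta/2)^{k_{xy}}}{k_{xy}!}. \tag{B1}$$

Here $k_{xy}$ counts the links from $x$ to a neighbor $y$. The sum is over configurations whose in-degree and out-degree at each $x$ have a common value $k_x$.

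Form a matrix of $N\times N$ blocks, each of size $r\times r$. Its entries are 1 in the diagonal blocks, $\beta/(2r)$ in the blocks of adjacent vertices, and 0 elsewhere. Group the permutations by the numbers $k_{xy}$ of entries used in the off-diagonal blocks. The permanent divided by $(r!)^N$ then equals the sum in Eq. (B1), with each term multiplied by

$$\prod_x\prod_{j=0}^{k_x-1}(1-j/r).$$

This factor lies between $1-|k|^2/r$ and 1, where $|k|$ is the total number of links. Under the weights of Eq. (B1), the mean of $|k|^2$ is at most $\beta m+\beta^2m^2$. So $r\ge C(1+\beta m)^2/\varepsilon$ suffices both to estimate $Z(\beta)$ and to sample $k$.

*Spins.* Label the links on each edge in random order. At each vertex, pair the incoming with the outgoing ends uniformly at random. Give each resulting loop the color 1 or 2 with equal probability. Then forget the directions and the pairing.

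The two directions of a loop cancel the factor $1/2$ from its color. A colored multigraph with $2a_x$ ends of color 1 and $2b_x$ ends of color 2 at $x$ therefore has weight $\prod_e\beta^{M_e}/M_e!$ times

$$\prod_x\frac{(2a_x-1)!!\,(2b_x-1)!!}{2^{a_x+b_x}(a_x+b_x)!}=\prod_x\frac2\pi\int_0^{\pi/2}\cos^{2a_x}\!\varphi\,\sin^{2b_x}\!\varphi\;d\varphi .$$

Draw each $\varphi_x$ with density proportional to its integrand, so that $\cos^2\varphi_x$ is a beta variable. Given $\varphi$, the two colors are independent sourceless Ising currents. Their couplings are $\beta\cos\varphi_x\cos\varphi_y$ and $\beta\sin\varphi_x\sin\varphi_y$.

The marginal density of $\varphi$ is proportional to the product of the two Ising partition functions. Hence $(\cos\varphi_x,\sin\varphi_x)_x$ has the law of $(|\cos\theta_x|,|\sin\theta_x|)_x$ under $\mu_\beta$. Applying the second result above to each color supplies the signs of $\cos\theta_x$ and $\sin\theta_x$. This yields a sample of $\mu_\beta$, with no error beyond that in $k$.
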